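\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Generalized mean field equations]
{Symmetry and uniqueness up to the critical mass for mean field equations of Fermi--Dirac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp mass threshold for symmetry breaking of the two-level Robert--Sommeria--Miller
equilibria in periodic channels and annuli: for mass at most $8\pi$ the equilibrium is unique and is a shear,
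respectively circular, flow, while this fails for any larger constant. The uniqueness result holds for a whole class of
increasing nonlinearities with log-concave primitive. In the same class, the Kelvin--Stuart vortices are characterized as
the periodic vortex rows of least mass. The Alexandrov--Bol inequality is not available for these equations, and
the main point is a new sharp lower bound for the nodal domains of the linearized problem.
\end{abstract}

\maketitle

\section{Introduction}

We study the generalized mean field problem
\begin{equation}\label{eq0}
\left\{\begin{array}{ll}
-\Delta u=f(u) & \mbox{in }\Omega,\vspace{0.2cm}\\
u=c & \mbox{on }\p\Omega,\vspace{0.2cm}\\
\int_\Omega f(u)\,dA=\rho,
\end{array}\right.
\end{equation}
where the mass $\rho>0$ is given, the constant $c$ is part of the unknown, and $\Omega$ is either a periodic channel
$(\R/L\Z)\times(y_1,y_2)$ or an annulus $\{z\in\R^2: r_1<|z|<r_2\}$, $r_1>0$. The model nonlinearity is the Fermi--Dirac law
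\begin{equation}\label{FD}
f(s)=\frac{e^s}{1+e^s}\,.
\end{equation}
With this choice \eqref{eq0} describes the statistical equilibria of a vortex patch in the theory of
Miller \cite{mil} and Robert and Sommeria \cite{rs}. If the patch has vorticity $q$ and circulation $\Gamma$, and
$\beta<0$ is the inverse temperature, then $\rho=|\beta|q\Gamma$ and $\Omega$ is the physical domain dilated by
$q\sqrt{|\beta|}$. The periodic channel is the setting of \cite{ssr}, where the theory is used to decide whether a shear
layer ends up as a parallel flow or rolls up into a vortex. The same law appears in the theory of violent
relaxation \cite{lb} and in chemotaxis with volume filling \cite{ph}.

\medskip

In the dilute limit \eqref{FD} is replaced by $f(s)=e^s$ and one finds the mean field equation of point vortices
\cite{clmp}. For that equation uniqueness holds for $\rho\leq8\pi$, whatever the size and the shape of the planar
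domain. This is due to \cite{suz,ccl} in the simply connected case and to \cite{bl} in general. On flat tori, solutions
are one-dimensional in the same range, as shown in \cite{gghl} after the contributions \cite{cls,ll,gm}. The
sharp results all rest on one fact: the metric $e^u|dz|^2$ has curvature at most $\frac12$, so that the Alexandrov--Bol
inequality applies and any simply connected nodal domain of the linearized equation has mass at least $4\pi$, see
\cite{band,suz}.

\medskip

Much less is known for \eqref{FD}. Uniqueness for $\beta$ above some negative value goes back to \cite{rs}. It follows
from convexity as soon as $\sup f'$ is smaller than the first Dirichlet eigenvalue of $\Omega$, a condition which
gives nothing on large domains. Entropy maximizers in the disk, where symmetrization makes them radial, are analyzed in
\cite{cd}. The rigidity theorems for steady Euler flows in channels and annuli of \cite{hn1,hn2} and \cite{cdg}
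assume, respectively, the absence of stagnation points and Arnold stability. The former is false for \eqref{eq0} and the
latter is not known a priori. To our knowledge it has remained open whether the threshold $8\pi$ survives outside the
dilute limit. The obstruction is that, for \eqref{FD}, the metric $f'(u)|dz|^2$ attached to the linearized equation has
Gaussian curvature
$$
\frac{1-2f(u)}{2(1-f(u))}+|\n u|^2,
$$
which has no universal upper bound. Our purpose is to answer this question for channels and annuli, and we will do so for
the following class of nonlinearities.

\begin{definition}\label{def-adm}
We say that $f$ is admissible if $f=F'$ for some $F\in C^\infty(\R)$ such that
\begin{equation}\label{adm}
0<f\leq F,\qquad 0<Ff'\leq f^2\qquad\mbox{on }\R.
\end{equation}
\end{definition}

\begin{rem}
The second condition says that $f$ is increasing and $F$ is log-concave, while $f\leq F$ is a normalization of the
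unit in which $u$, and hence $\rho$, is measured. The exponential is the case of equality in both. The law \eqref{FD} is
admissible with $F(s)=\log(1+e^s)$, because $\frac t{1+t}\leq\log(1+t)\leq t$. If we think of $F=P(f)$ as a pressure
law, the upper bounds in \eqref{adm} mean that $P(t)/t$ is non-decreasing and not smaller than $1$. Thus the
stationary Keller--Segel equation with the nonlinear diffusion $P(t)=t+t^\gamma$, $\gamma>1$, is included as well.
Positive multiples of admissible functions are admissible, so the class is invariant under dilations of the domain.
\end{rem}

Solutions are always classical, hence smooth. A function on $\Omega$ is called \emph{symmetric} if it is invariant
under the translations of the channel or the rotations of the annulus. We can now state the main theorem.

\begin{thm}\label{thm}
Let $\Omega$ be a periodic channel or an annulus.

\smallskip

$(i)$ If $f$ is admissible and $\rho\leq8\pi$, then \eqref{eq0} has at most one solution, and this solution is symmetric.

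\smallskip

$(ii)$ Let $f$ be given by \eqref{FD}. Then \eqref{eq0} has a solution if and only if $\rho<|\Omega|$. If $\rho>8\pi$,
it has a non-symmetric solution on the dilated domain $R\Omega$ for all $R$ large enough.
\end{thm}

Therefore $8\pi$ is the best constant for the Fermi--Dirac law itself, and within each similarity class of domains.
No stability or minimality of the solutions is assumed.

\medskip

In fluid mechanics it is also natural to prescribe the circulations along the two boundary circles
$\Gamma_1,\Gamma_2$, and to allow a background vorticity $h$, as in a rotating frame. This leads to
\begin{equation}\label{eq1}
-\Delta u=f(u)-h\ \mbox{ in }\Omega,\qquad u=c_j\ \mbox{ on }\Gamma_j,\qquad
-\int_{\Gamma_j}\p_\nu u\,d\ell=\Phi_j,\quad j=1,2,
\end{equation}
where $\nu$ is the outer normal and the constants $c_1,c_2$ are unknown.

\begin{thm}\label{thm2}
Let $\Omega$ be a periodic channel or an annulus, let $f$ be admissible, let $h\in C^\infty(\overline\Omega)$ be
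symmetric and non-negative and let $\Phi_1,\Phi_2\geq0$. Then any solution of \eqref{eq1} with
$\int_\Omega f(u)\,dA\leq8\pi$ is symmetric. If $h=0$ and $\Phi_1+\Phi_2\leq8\pi$, there is at most one solution.
\end{thm}

For the free shear layer, that is, when the walls are removed, the value $8\pi$ is attained, and only by the
cat's eye flows of Kelvin and Stuart \cite{stu}.

\begin{thm}\label{thm3}
Let $f$ be admissible and let $u$ be a solution of $-\Delta u=f(u)$ on $\mathcal C=(\R/2\pi\Z)\times\R$ with bounded
gradient. If $u$ depends on the periodic variable $x$, then
$$
\int_{\mathcal C}f(u)\,dA\geq8\pi .
$$
Equality holds if and only if $f$ is a multiple of $e^s$ on the range of $u$ and
\begin{equation}\label{stuart}
f(u)=\frac{2}{\bigl(\cosh b\,\cosh(y-y_0)-\sinh b\,\cos(x-x_0)\bigr)^2}
\end{equation}
for some $b>0$ and $x_0,y_0\in\R$.
\end{thm}

Our last result deals with flat tori.

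\begin{thm}\label{thm4}
Let $\T$ be a flat two-dimensional torus, let $f$ be admissible and let $u$ solve
$$
-\Delta u=f(u)-\frac{\rho}{|\T|}\quad\mbox{on }\T .
$$
If $\rho\leq4\pi$, or if $\rho\leq8\pi$ and $u(-z)=u(z)$, then $\p_\xi u\equiv0$ for some unit vector $\xi$.
\end{thm}

By even reflection it follows that the solutions of the corresponding Neumann problem on a rectangle depend on one
variable only if their mass is at most $2\pi$.

\medskip

For $f(s)=e^s$ the evenness in Theorem \ref{thm4} is not needed \cite{gghl}, and uniqueness does not require any
symmetry of the domain \cite{bl}. We do not obtain these two statements for general $f$, and we leave them as a question.

\medskip

\textbf{Open problem.} Let $f$ be admissible and $\rho\leq8\pi$. Does \eqref{eq0} have at most one solution on every
bounded planar domain? Does Theorem \ref{thm4} hold without the evenness assumption?

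\medskip

The scheme of the proofs is the one used for the exponential nonlinearity in \cite{lin,ll}: the derivative of a
non-symmetric solution along the symmetry solves the linearized equation, it has two simply connected nodal domains, and
each of them costs $4\pi$. What is new is the last step. We show that the right quantity to be measured on a nodal
domain is neither $f(u)$ nor $f'(u)$, but
$$
-\Delta\log F(u).
$$
This density contains a gradient term, which is exactly what is needed to compensate for the unbounded curvature. At the
same time it is a divergence, so that its total integral is controlled by $\rho$. The lower bound $4\pi$ is not obtained
by rearrangement, but from a pointwise identity with a non-negative remainder and from the Gauss--Bonnet formula on the level
sets of the eigenfunction. Integrating the Gauss--Bonnet formula over level sets is a familiar device in
geometric analysis, see for instance \cite{ste}. For $F(s)=e^s$ we recover the estimate of \cite{band,suz}.

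\medskip

Section \ref{sec-linearized} contains the estimate for the linearized problem and the study of its nodal domains.
Theorems \ref{thm} and \ref{thm2} are proved in section \ref{sec-proof}, and Theorems \ref{thm3} and \ref{thm4} in section
\ref{sec-proof2}.

\medskip

\section{Nodal domains of the linearized problem}\label{sec-linearized}

In this section $f$ is admissible. We first prove the lower bound on a simply connected nodal domain and then show that
there are at least two such domains. The area element will be omitted from now on.

\medskip

We set
$$
a=\frac fF,\qquad m=\frac{f^2}F,\qquad \sigma=1-\frac{Ff'}{f^2}\,.
$$
By \eqref{adm} we have $0<a\leq1$, $m>0$ and $0\leq\sigma<1$, and a direct computation gives
\begin{equation}\label{ids}
a'=-\sigma a^2,\qquad f'=(1-\sigma)m,\qquad (\log m)'=(1-2\sigma)a.
\end{equation}
If $u$ solves $-\Delta u=f(u)-h$, these functions are understood to be evaluated at $u$, and we define
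\begin{equation}\label{mu}
g=a\n u=\n\log F(u),\qquad \mu=m+\sigma|g|^2>0 .
\end{equation}
Since $af=m$, the first identity in \eqref{ids} yields
\begin{equation}\label{divg}
-\dv g=\mu-ah .
\end{equation}
We write $\mu(D)=\int_D\mu$.

\begin{pro}\label{pro-main}
Let $D$ be a simply connected open subset of a flat surface and let $u$ be a smooth solution of $-\Delta u=f(u)-h$ in
$D$, with $h\geq0$. Suppose that
$$
\Delta\phi+f'(u)\phi=0,\qquad\phi>0\quad\mbox{in }D,
$$
and that $\{\phi\geq t\}$ is a compact subset of $D$ for each $t>0$. Then
\begin{equation}\label{4pi}
\mu(D)\geq4\pi .
\end{equation}
If equality holds and $\tau=\max_D\phi$, then
\begin{equation}\label{equality}
2|\n\phi|^2=m\,(\tau^2-\phi^2)\quad\mbox{and}\quad\sigma\,\bigl((\tau^2-\phi^2)\,g+\n(\phi^2)\bigr)=0\qquad\mbox{in }D.
\end{equation}
\end{pro}

\begin{proof}
We may assume that $\mu(D)<+\infty$. We multiply $\phi$ by a constant so that $\tau=\max_D\phi$ is an arbitrary number
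in $(0,1)$. Since $\Delta\phi<0$ in $D$, while $D^2\phi=0$ a.e. on $\{\n\phi=0\}$, the critical set of $\phi$ has
measure zero. Outside this set we put
$$
r=\frac{2|\n\phi|^2}{m(1-\phi^2)},\qquad N=\frac{\n\phi}{|\n\phi|},\qquad k=-\dv N,\qquad X=(\log r-1)\n\phi,
$$
and we extend $X$ by zero to a continuous field on $D$. Here $k$ is the curvature of the level curves with respect to
the normal $N$, and
\begin{equation}\label{curv}
D^2\phi(N,N)=\Delta\phi+k|\n\phi| .
\end{equation}
In particular $k|\n\phi|$ is locally bounded in $D$.

\medskip

\textbf{Step 1.} We compute $\dv X$. Let $r_\e$, $X_\e$ be defined as $r$, $X$, with $|\n\phi|^2+\e$ in place of
$|\n\phi|^2$. By \eqref{ids},
$$
\dv X_\e=(\log r_\e-1)\Delta\phi+\frac{2D^2\phi(\n\phi,\n\phi)}{|\n\phi|^2+\e}-(1-2\sigma)\,g\cdot\n\phi
+\frac{2\phi|\n\phi|^2}{1-\phi^2}\,.
$$
As $\e\downarrow0$ we have $X_\e\to X$ locally uniformly, and the last three terms converge a.e. and are locally
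uniformly bounded. The first term increases, because $\Delta\phi<0$, and by the identity itself its integral against a
non-negative test function stays bounded. Hence it converges in $L^1_{\rm loc}(D)$ by monotone convergence. Using
\eqref{curv} and $\Delta\phi=-(1-\sigma)m\phi$, we conclude that the distributional divergence of $X$ is the locally
integrable function
$$
\dv X=-(1-\sigma)m\phi\,(\log r+1)+2k|\n\phi|-(1-2\sigma)\,g\cdot\n\phi+m\phi\,r .
$$
Moreover,
\begin{equation}\label{Xphi}
2X\cdot\n\phi=m(1-\phi^2)(r\log r-r)\geq-m .
\end{equation}
It follows that
\begin{align*}
\dv(2\phi X)={}&m(1-\phi^2)(r\log r-r)-2(1-\sigma)m\phi^2(\log r+1)+2m\phi^2r\\
&+4\phi\,k|\n\phi|-2\phi\,g\cdot\n\phi+4\sigma\phi\,g\cdot\n\phi .
\end{align*}
We now add $(1-\phi^2)\mu=(1-\phi^2)(m+\sigma|g|^2)$ to both sides and split
$$
2m\phi^2r=2(1-\sigma)m\phi^2r+\frac{4\sigma\phi^2|\n\phi|^2}{1-\phi^2}\,.
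$$
The three terms with a factor $\sigma$ form a square, and we arrive at the identity
\begin{equation}\label{key}
(1-\phi^2)\mu+2\phi\,g\cdot\n\phi+\dv(2\phi X)=4\phi\,k|\n\phi|+\mathcal R,
\end{equation}
where
\begin{align}\label{R}
\begin{split}
\mathcal R={}&m(1-\phi^2)(r\log r-r+1)+2(1-\sigma)m\phi^2(r-1-\log r)\\
&+\sigma(1-\phi^2)\left|g+\frac{2\phi\n\phi}{1-\phi^2}\right|^2 .
\end{split}
\end{align}
Each of the three terms of $\mathcal R$ is non-negative, since $0\leq\sigma\leq1$.

\medskip

\textbf{Step 2.} We integrate \eqref{key} against $\eta(\phi)$, where $\eta$ is smooth, $\eta=0$ on $[0,\e]$, $\eta=1$
on $[2\e,+\infty)$ and $0\leq\eta'\leq2/\e$. Observe that $\eta(\phi)$ has compact support in $D$.

Let $\Theta(t)=\int_0^t2s\,\eta(s)\,ds$, so that $0\leq\Theta(t)\leq t^2$. By \eqref{divg} and $h\geq0$,
$$
\int_D\eta(\phi)\,2\phi\,g\cdot\n\phi=\int_D g\cdot\n\Theta(\phi)=\int_D\Theta(\phi)(\mu-ah)\leq\int_D\phi^2\mu .
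$$
Thus the first two terms on the left of \eqref{key} contribute at most $\mu(D)$. As for the third one, \eqref{Xphi} gives
$$
\int_D\eta(\phi)\dv(2\phi X)=-\int_D\phi\,\eta'(\phi)\,2X\cdot\n\phi\leq4\int_{\{\e<\phi<2\e\}}m,
$$
which tends to zero with $\e$, because $m\leq\mu\in L^1(D)$.

Next, let $t\in(0,\tau)$ be a regular value of $\phi$. Then $\{\phi=t\}$ is a non-empty finite union of smooth Jordan
curves. Each of them bounds a disk in $D$, since $D$ is simply connected, and $\phi>t$ inside this disk, since $\phi$ is
strictly superharmonic. So $N$ is the inner normal, and by the Gauss--Bonnet formula the integral of $k$ along each curve is
$2\pi$. By Sard's theorem and the co-area formula,
$$
\int_D\eta(\phi)\,4\phi\,k|\n\phi|=\int_0^\tau4t\,\eta(t)\left(\int_{\{\phi=t\}}k\,d\ell\right)dt
\geq8\pi\int_0^\tau t\,\eta(t)\,dt .
$$
Letting $\e\to0$ and using Fatou's lemma we obtain
\begin{equation}\label{final}
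\mu(D)\geq4\pi\tau^2+\int_D\mathcal R .
\end{equation}
Since $\tau<1$ is arbitrary, \eqref{4pi} follows.

\medskip

\textbf{Step 3.} Suppose that $\mu(D)=4\pi$. Normalize now $\max_D\phi=1$, apply \eqref{final} to $\tau\phi$ and let
$\tau\uparrow1$. By Fatou's lemma the expression \eqref{R} vanishes a.e. in $D$. The vanishing of its first term means
that $r=1$, and together with the vanishing of the third one this gives \eqref{equality} a.e., hence everywhere by
continuity. The relations \eqref{equality} are homogeneous in $\phi$, and the proof is complete.
\end{proof}

\medskip

The channel, the annulus and the cylinder $\mathcal C$ will all be written as
\begin{equation}\label{coord}
\Omega=(\R/L\Z)\times(y_1,y_2)\quad\mbox{with the flat metric}\quad e^{2\kappa y}(dx^2+dy^2).
\end{equation}
Here $\kappa=0$ for the channel and for $\mathcal C$, while for the annulus $\kappa=1$, $L=2\pi$ and $z=e^{y+ix}$. A function
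is symmetric when it does not depend on $x$. By a nodal domain of $\phi$ we mean a connected component of
$\{\phi\neq0\}$.

\begin{lem}\label{lem-nodal}
Let $\Omega$ be a periodic channel, an annulus or $\mathcal C$, and let $V\geq0$ be smooth, bounded and integrable on
$\Omega$. Let $\phi\not\equiv0$ solve $\Delta\phi+V\phi=0$ in $\Omega$. Assume that $\phi\to0$ uniformly as $y\to y_1$ and
as $y\to y_2$, and that
\begin{equation}\label{mean}
\int_0^L\phi(x,y)\,dx=0\quad\mbox{for all }y\in(y_1,y_2).
\end{equation}
Then $\phi$ has at least two simply connected nodal domains.
\end{lem}

\begin{proof}
We first check that there are finitely many nodal domains. Let $D$ be one of them and let $\psi_\e$ be equal to
$(|\phi|-\e)_+$ in $D$ and to zero elsewhere. This function has compact support and, by \eqref{mean}, it vanishes
somewhere on each circle $\{y=\mathrm{const}\}$. The Poincar\'e inequality on these circles and the Sobolev inequality give
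$\|\psi_\e\|_4^2\leq C\|\n\psi_\e\|_2^2$, with $C$ depending only on $\Omega$. Testing the equation with $\psi_\e$ we
find
$$
\|\n\psi_\e\|_2^2=\int_DV\psi_\e^2+\e\int_DV\psi_\e\leq C\|V\|_{L^2(D)}\|\n\psi_\e\|_2^2+\e\|V\|_1\|\phi\|_\infty .
$$
As $\e\downarrow0$ the norm $\|\n\psi_\e\|_2$ is positive and non-decreasing, whence $\|V\|_{L^2(D)}\geq1/C$. Since
$V\in L^2(\Omega)$, the number of nodal domains is finite.

\medskip

Adding one point at each end of $\Omega$ we obtain a topological sphere, to which $\phi$ extends continuously by zero. Let $Z$
be the zero set of the extension. Then $\phi$ takes both signs in any neighborhood of any point of $Z$. Otherwise $\phi$
would vanish on an open set, by the strong maximum principle if the point is in $\Omega$ and by \eqref{mean} if it is one
of the added points, and this is excluded by unique continuation. In particular there are at least two nodal domains,
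and we are done if all of them are simply connected.

\medskip

If a nodal domain is not simply connected, then it contains a Jordan curve which separates its complement in the sphere,
and so both sides of this curve meet $Z$. Let us call \emph{good} an open disk which meets $Z$ and is bounded by a Jordan curve
lying in a nodal domain. We have just found two disjoint good disks, and it suffices to show that each good disk
$E$ contains a simply connected nodal domain.

The function $\phi$ has a fixed sign on $\p E$ and takes the opposite sign somewhere in $E$. Hence $E$ contains an entire
nodal domain $D'$. If $D'$ is not simply connected, it contains a Jordan curve whose two sides are good disks, and one
of them, say $E'$, is contained in $E$. As $D'\not\subset E'$, the disk $E'$ contains fewer nodal domains than
$E$. After finitely many steps we reach a simply connected one.
\end{proof}

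\medskip

\section{The proof of Theorems \ref{thm} and \ref{thm2}}\label{sec-proof}

We begin with a lower bound for non-symmetric solutions, in which no sign of the circulations is assumed. Then we deal
with uniqueness in the symmetric class.

\begin{pro}\label{pro-sym}
Let $\Omega$ be a periodic channel or an annulus, let $f$ be admissible and let $h\in C^\infty(\overline\Omega)$ be symmetric and
non-negative. If $u$ is a non-symmetric solution of \eqref{eq1}, then
\begin{equation}\label{8pi}
a(c_1)\Phi_1+a(c_2)\Phi_2+\int_\Omega a(u)h>8\pi .
\end{equation}
\end{pro}

\begin{proof}
By \eqref{divg} the left-hand side of \eqref{8pi} is $\mu(\Omega)$. In the coordinates \eqref{coord} let
$\phi=\p_xu\not\equiv0$. Since $\p_x$ generates isometries and $\p_xh=0$, we have $\Delta\phi+f'(u)\phi=0$. Moreover
$\phi=0$ on $\p\Omega$ and \eqref{mean} holds. Lemma \ref{lem-nodal} provides two simply connected nodal domains
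$D_1,D_2$, and Proposition \ref{pro-main}, applied to $|\phi|$ on each of them, yields
$$
\mu(\Omega)\geq\mu(D_1)+\mu(D_2)\geq8\pi .
$$
Suppose that $\mu(\Omega)=8\pi$. Then $D_1\cup D_2$ is dense, because $\mu>0$, and \eqref{equality} holds in $D_j$ with
$\tau_j=\max_{D_j}|\phi|$. By continuity,
$$
2|\n\phi|^2\geq m\bigl(\min\{\tau_1^2,\tau_2^2\}-\phi^2\bigr)\quad\mbox{in }\overline\Omega,
$$
so that $\n\phi\neq0$ on $\p\Omega$. However $\p_x\phi=0$ on $\Gamma_1$, and $\p_y\phi=\p_x(\p_yu)$ vanishes at a maximum
point of $\p_yu$ on $\Gamma_1$. This is a contradiction.
\end{proof}

The next lemma is based on a convexity property in the mass variable, akin to the displacement convexity of \cite{mc}.
It holds for any value of the mass.

\begin{lem}\label{lem-ode}
Let $\Omega$ be a periodic channel or an annulus and let $f$ be admissible. Then each of the problems \eqref{eq0} and \eqref{eq1}
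with $h=0$ has at most one symmetric solution.
\end{lem}

\begin{proof}
A symmetric solution satisfies $-u''=e^{2\kappa y}f(u)$ on $[y_1,y_2]$. We take as a new variable
$$
s=\int_{y_1}^ye^{2\kappa t}f(u(t))\,dt\in[0,S],
$$
where $S=\rho/L$, respectively $S=(\Phi_1+\Phi_2)/L$, is determined by the data. Then $u'=b-s$ with $b=u'(y_1)$. We regard
$y$, $u$ and
$$
\theta=\frac1{a(u)},\qquad Y=e^{2\kappa y}F(u)
$$
as functions of $s$ and denote $d/ds$ by a dot. We have
\begin{equation}\label{ode}
\dot y=\frac1{e^{2\kappa y}f(u)},\qquad Y=\frac\theta{\dot y},\qquad\dot Y=2\kappa\theta+b-s .
\end{equation}
Consider two symmetric solutions, mark with a tilde the quantities related to the second one, and write
$\delta y=y-\tilde y$, and so on. By \eqref{ode} and the inequality $1-t\leq-\log t$,
$$
\delta Y\,\delta\dot y=\theta\left(1-\frac{\dot{\tilde y}}{\dot y}\right)
+\tilde\theta\left(1-\frac{\dot y}{\dot{\tilde y}}\right)\leq\delta\theta\;\delta(\log\dot y)
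=-2\kappa\,\delta\theta\,\delta y-\delta\theta\;\delta(\log f(u)),
$$
and the inequality is strict wherever $\delta\dot y\neq0$. Both $1/a$ and $f$ are non-decreasing, so
$\delta\theta\;\delta(\log f(u))\geq0$. Therefore
$$
\frac d{ds}(\delta Y\,\delta y)=(2\kappa\,\delta\theta+\delta b)\,\delta y+\delta Y\,\delta\dot y\leq\delta b\,\delta y .
$$
Since $\delta y=0$ at $s=0$ and $s=S$, we deduce that
\begin{equation}\label{sign}
\delta b\int_0^S\delta y\,ds\geq0,\quad\mbox{with strict inequality unless }\delta y\equiv0 .
\end{equation}
For \eqref{eq1} the circulations are prescribed and so $\delta b=0$. For \eqref{eq0} the boundary condition reads
$$
0=\int_0^S(b-s)\,\dot y\,ds=b\,(y_2-y_1)-Sy_2+\int_0^Sy\,ds,
$$
whence $\int_0^S\delta y\,ds=-(y_2-y_1)\,\delta b$. In both cases \eqref{sign} forces $\delta y\equiv0$. Then
$f(u)=f(\tilde u)$ by \eqref{ode}, and $u=\tilde u$ because $f'>0$.
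\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}.]
Since $a\leq1$ and $\Phi_1,\Phi_2,h$ are non-negative, the left-hand side of \eqref{8pi} does not exceed
$$
\Phi_1+\Phi_2+\int_\Omega h=\int_\Omega f(u)\leq8\pi .
$$
Thus $u$ is symmetric by Proposition \ref{pro-sym}, and for $h=0$ uniqueness follows from Lemma \ref{lem-ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}.]
\textbf{Proof of $(i)$.} A solution of \eqref{eq0} solves \eqref{eq1} with $h=0$, $c_1=c_2=c$ and $\Phi_1+\Phi_2=\rho$. The
left-hand side of \eqref{8pi} is then $a(c)\rho\leq8\pi$, and we conclude by Proposition \ref{pro-sym} and
Lemma~\ref{lem-ode}.

\medskip

\textbf{Proof of $(ii)$.} Here $F(s)=\log(1+e^s)$. As $f<1$, the condition $\rho<|\Omega|$ is necessary. Assuming it, we
define on $H_0^1(\Omega)$
$$
J(\psi)=\frac12\int_\Omega|\n\psi|^2-G(\psi),\qquad G(\psi)=\min_{c\in\R}\left(\int_\Omega F(\psi+c)-\rho c\right).
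$$
The minimum is attained at the unique $c=c(\psi)$ such that $\int_\Omega f(\psi+c)=\rho$. The functional $G$ is Lipschitz
continuous with respect to the $L^1$ norm, so $J$ is coercive and weakly lower semicontinuous, and it has a minimizer $\psi$.
Let $u=\psi+c(\psi)$. The convexity of $F$ and $\int_\Omega f(u)=\rho$ imply that
$G(\psi+t\zeta)\geq G(\psi)+t\int_\Omega f(u)\zeta$ for all $\zeta\in H_0^1(\Omega)$ and $t\in\R$. Hence
$$
0\leq J(\psi+t\zeta)-J(\psi)\leq t\int_\Omega\bigl(\n u\cdot\n\zeta-f(u)\zeta\bigr)+\frac{t^2}2\int_\Omega|\n\zeta|^2,
$$
and $u$ is a weak, hence smooth, solution of \eqref{eq0}.

\medskip

Let now $\rho>8\pi$ and consider $J$ on $R\Omega$ for large $R$. We denote by $C$ various constants independent of $R$.
If $\psi$ is symmetric, then $\max\psi\leq C\|\n\psi\|_2$, by the Cauchy--Schwarz inequality in the variable $y$ and the
scale invariance of the Dirichlet integral. Choosing $c=-\max\psi-2\log R$ and using $F(s)\leq e^s$ we get
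$G(\psi)\leq|\Omega|+\rho\max\psi+2\rho\log R$, and so
\begin{equation}\label{low}
J(\psi)\geq-2\rho\log R-C\quad\mbox{for all symmetric }\psi .
\end{equation}
On the other hand $R\Omega$ contains a Euclidean disk of radius $dR$, with $d>0$ independent of $R$. Taking its center as
the origin and $r_0=\sqrt{\rho/\pi}$, we let
$$
\psi_R(z)=\frac\rho{2\pi}\log\frac{dR}{\max\{|z|,r_0\}}
$$
in this disk and $\psi_R=0$ elsewhere. Then $\int|\n\psi_R|^2=\rho\max\psi_R$. Moreover $G(\psi_R)\geq\rho\max\psi_R$,
because $F(s)\geq\max\{s,0\}$ and $\psi_R$ is equal to its maximum on a set of area $\rho$. It follows that
$$
J(\psi_R)\leq-\frac\rho2\max\psi_R\leq-\frac{\rho^2}{4\pi}\log R+C .
$$
Since $\rho^2/4\pi>2\rho$, a comparison with \eqref{low} shows that no minimizer is symmetric when $R$ is large.
\end{proof}

\medskip

\section{The proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec-proof2}

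On the cylinder we need to control the solution at infinity, and the second relation in \eqref{equality} will identify
the nonlinearity. On the torus Lemma \ref{lem-nodal} is replaced by an Euler characteristic count.

\begin{proof}[Proof of Theorem \ref{thm3}.]
We may assume that $\rho=\int_{\mathcal C}f(u)$ is finite. Since $u$ is Lipschitz continuous and $f$ is positive and increasing,
$u\to-\infty$ uniformly as $|y|\to\infty$. Also $f(s)\to0$ as $s\to-\infty$, because $F>0$. By elliptic estimates, if
$|t_n|\to\infty$, then a subsequence of $u(x,y+t_n)-u(0,t_n)$ converges in $C^1_{\rm loc}$ to a harmonic function on
$\mathcal C$ with bounded gradient, that is, to a multiple of $y$. Denoting by $\bar u(y)$ the average of $u(\cdot,y)$, we
infer that
\begin{equation}\label{asym}
\p_xu\to0,\qquad\p_yu-\bar u'\to0\qquad\mbox{uniformly as }|y|\to\infty .
\end{equation}
The function $a$ is non-increasing, and we let $a_0\leq1$ be its limit at $-\infty$. Integrating \eqref{divg} over
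$\{|y|<R\}$, and using that $\n u$ is bounded and $a(u)\to a_0$ uniformly, we find
$$
\mu(\mathcal C)=a_0\,\rho\leq\rho .
$$
The potential $f'(u)\leq m\leq f(u)$ is bounded and integrable. So Lemma \ref{lem-nodal} applies to $\phi=\p_xu$ and
gives two simply connected nodal domains $D_1,D_2$. By Proposition \ref{pro-main},
$\rho\geq\mu(D_1)+\mu(D_2)\geq8\pi$.

\medskip

Suppose that $\rho=8\pi$. Then $a_0=1$, the set $D_1\cup D_2$ is dense, and \eqref{equality} holds in $D_1$ and in $D_2$. We
claim that $\sigma=0$ on the range $(-\infty,\max u]$ of $u$. If not, since $u$ is proper, Sard's theorem provides an
open interval $I$ in the range, made of regular values, on which $\sigma>0$. By \eqref{equality} and by continuity,
$\n(\phi^2)$ is parallel to $\n u$ on $u^{-1}(I)$. Hence $\phi^2$ is constant on each component of $\{u=s\}$, $s\in I$.
Such a component is a closed curve, and $\phi=\p_xu=0$ at its highest point. Therefore $\phi$ vanishes on the open set
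$u^{-1}(I)$, which is impossible as $D_1\cup D_2$ is dense. The claim is proved.

By \eqref{ids} we then have $a\equiv a_0=1$ on the range of $u$, and so $f=F$ is a multiple of $e^s$ there. Thus
$v=\log f(u)$ differs from $u$ by a constant and solves $-\Delta v=e^v$. The quantity
$$
\int_0^{2\pi}\left(\frac12(\p_yv)^2-\frac12(\p_xv)^2+e^v\right)dx
$$
does not depend on $y$, and so \eqref{asym} gives $|\bar v'(-\infty)|=|\bar v'(+\infty)|$. As
$\bar v'(-\infty)-\bar v'(+\infty)=\rho/2\pi=4$, we get $\bar v'(-\infty)=2$. In particular $e^v=O(e^y)$ as
$y\to-\infty$, hence $\bar v'=2+O(e^y)$ and $w=v-2y$ remains bounded. In the variable $z=e^{y+ix}$ the function $w$
solves $-\Delta w=e^w$ in $\R^2\setminus\{0\}$, it has finite mass, and the singularity at the origin is removable.
By the classification theorem of \cite{cl}, an entire solution with finite mass is of the form
$$
e^w=\frac{8\lambda^2}{(1+\lambda^2|z-z_0|^2)^2},\qquad\lambda>0,\ z_0\in\R^2 .
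$$
This is \eqref{stuart} with $\sinh b=\lambda|z_0|$, and $b>0$ because $u$ depends on $x$. Conversely, the same change of
variables shows that \eqref{stuart} has mass $8\pi$.
\end{proof}

\begin{rem}
For \eqref{stuart} both nodal domains of $\p_xu$ realize the equality in \eqref{4pi}. Hence the constant in
Proposition \ref{pro-main} cannot be improved.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm4}.]
Here $h=\rho/|\T|>0$, and \eqref{divg} gives
$$
\mu(\T)=\int_\T a(u)h\leq\rho .
$$
We argue by contradiction and assume that $\p_\xi u\not\equiv0$ for every unit vector $\xi$.

\medskip

We claim that, for some $\xi$, the function $\phi=\p_\xi u$ has a singular zero, that is, a point where $\phi$ and $\n\phi$
vanish. If this is false, then all the critical points of $u$ are non-degenerate. Consider, in Euclidean coordinates, the
vector field
$$
W=\p_xu\,\n\p_yu-\p_yu\,\n\p_xu .
$$
At a point $q$ where $\n u\neq0$ we have $W(q)=\pm|\n u(q)|\,\n\p_\xi u(q)$, where $\xi\perp\n u(q)$, and so $W(q)\neq0$.
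Near a critical point $q$ we have $W(z)=\det D^2u(q)\,(z-q)^\perp+O(|z-q|^2)$, so that $q$ is a zero of index $+1$. Since
$u$ does have critical points and $\chi(\T)=0$, this contradicts the Poincar\'e--Hopf theorem.

\medskip

The function $\phi$ given by the claim solves $\Delta\phi+f'(u)\phi=0$. By \cite{che} its zero set $Z$ consists of finitely
many circles and of a finite graph whose vertices, the singular zeros, have degree at least $4$. Thus $\chi(Z)<0$. As in
\cite[Section 3]{cz}, we write
$$
0=\chi(\T)=\chi(Z)+\sum_D\chi(D),
$$
the sum being over the nodal domains, and we deduce that one of them, say $D$, is a disk. Then $\mu(D)\geq4\pi$ by Proposition
\ref{pro-main}. Since $\phi$ has zero average, there is some other nodal domain and $\rho\geq\mu(\T)>4\pi$. This settles the
first case.

If $u$ is even, then $\phi$ is odd and $-D$ is a simply connected nodal domain on which $\phi$ has the opposite sign.
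Hence $\rho\geq\mu(D)+\mu(-D)\geq8\pi$. If $\rho=8\pi$, then $D\cup(-D)$ is dense and, by \eqref{equality},
$2|\n\phi|^2=m(\tau^2-\phi^2)$ on $\T$ with $\tau=\max|\phi|>0$. This fails at the singular zero. Therefore
$\rho>8\pi$, which is the desired contradiction.
\end{proof}

\end{document}
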